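\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}

\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}

\def\Btilde{\widetilde{B}}
\def\Rtilde{\widetilde{R}}
\def\Utilde{\widetilde{U}}
\def\Xtilde{\widetilde{X}}
\def\Ytilde{\widetilde{Y}}

\def\res{\mathrm{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fundamental groups and prescribed singularities]
{Fundamental Groups of Projective Varieties with a Prescribed Singularity}
\author{Claude}
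\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that $(V,v)$ is an isolated normal complex singularity and that the
fundamental group of its resolution has a non-trivial finite quotient. We
construct a projective variety whose only singularity is one copy of $(V,v)$,
and such that no finite index subgroup of its fundamental group is the
fundamental group of a smooth variety or of a compact K\"ahler manifold. In
particular, this happens for threefolds with a rational, log canonical
singularity, and for threefolds that are rational homology manifolds. It cannot
happen when the resolution is simply connected.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $(V,v)$ is the germ of an isolated normal complex singularity.
Denote by $\pi_1^\res(V,v)$ the fundamental group of the fiber over $v$ of a
resolution of $V$. It does not depend on the resolution. A group will be called
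{\em smooth} if it is the fundamental group of a smooth complex algebraic
variety or of a compact K\"ahler manifold.

If $X$ is a projective variety whose singularities are isolated and normal and
have trivial $\pi_1^\res$, then $X$ has the same fundamental group as its
resolutions, so that $\pi_1(X)$ is smooth. Our main result is a converse.

\begin{bigtheorem}
\label{thm:main}
If $\pi_1^\res(V,v)$ has a non-trivial finite quotient, then there is a
projective variety $X$ with exactly one singular point $x$ such that
\begin{enumerate}
\item the germ $(X,x)$ is analytically isomorphic to $(V,v)$,
\item no subgroup of finite index of $\pi_1(X)$ is smooth.
\end{enumerate}
\end{bigtheorem}

Every finitely presented group is the fundamental group of an irreducible
projective variety \cite{simpson,kapovich}. Normal varieties are much more
restricted. Arapura, Dimca and Hain \cite{adh} showed that their fundamental
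groups obey the standard restrictions on the Malcev Lie algebras and the
cohomology jump loci of smooth varieties, and they asked for a normal variety
whose fundamental group is not that of a smooth variety. The finer problem is to
decide how singular such a variety has to be. Results of Koll\'ar
\cite{kollar:shaf} and Takayama \cite{takayama} imply that a projective variety
with log terminal singularities has a smooth fundamental group. This leaves
three standard classes of mild singularities: rational singularities, log
canonical singularities, and those of rational homology manifolds.
Theorem~\ref{thm:main} settles all three.

\begin{bigcorollary}
\label{cor:rational}
There are projective threefolds $X_1$ and $X_2$, each with one singular point,
whose fundamental groups have no smooth subgroup of finite index, and such that
\begin{enumerate}
\item the singularity of $X_1$ is rational and log canonical,
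\item the singularity of $X_2$ is rational and $X_2$ is a rational homology
manifold.
\end{enumerate}
\end{bigcorollary}

Neither statement holds for surfaces. In dimension $2$ the theorem gives a
complete classification, which is stated in Corollary~\ref{cor:surfaces}.

Theorem~\ref{thm:main} reduces to a global statement, Theorem~\ref{thm:global},
about a variety $X_0$ whose resolution has an unramified covering that does not
descend to $X_0$. The variety $X$ is a branched covering of $X_0$ with many maps
to Hirzebruch's ball quotient surface. They are chosen so that the relations
among them encode the equations of $X_0$. By Siu's rigidity theorem, such maps
can be recovered from the fundamental group. So a compact K\"ahler manifold $M$
with the same fundamental group as $X$ maps meromorphically to $X_0$, or to a
specialization of it. Being smooth, $M$ inherits the unramified covering. A
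second application of rigidity transports this covering back to $X$, where it
cannot exist.

One complication is that $M$ need not dominate $X_0$, so that the equations have
to be encoded in a way that survives restriction to an unknown subvariety. This
is done in Proposition~\ref{prop:encoding}. Non-compact $M$ are reduced to
compact ones by computing the self-intersection of a divisor at infinity
(Proposition~\ref{prop:boundary}).

\bigskip

\noindent{\em Conventions:} Varieties are irreducible, are defined over $\C$ and
carry the complex topology. Manifolds are connected. Base points are omitted, so
that a map induces a homomorphism of fundamental groups only up to conjugacy.
The field of meromorphic functions on $N$ is denoted by $\cM(N)$. For a
commutative ring $A$, we set
$$
A^\flat = \{u\in A : u \text{ and } 1-u \text{ are units}\}.
$$

\section{Setup and Statement of the Global Theorem}
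\label{sec:global}

\subsection{Setup}
\label{sec:setup}
The data are:
\begin{enumerate}

\item a normal projective variety $X_0$ of dimension $\ge 2$ that is smooth away
from one point $x_o$,

\item a projective resolution $Y_0\to X_0$ that is an isomorphism over
$X_0-\{x_o\}$, with fiber $E$ over $x_o$,

\item a finite unramified covering $\Ytilde_0\to Y_0$ of degree $d>1$.

\end{enumerate}
The only assumption is that:
\begin{enumerate}
\setcounter{enumi}{3}

\item the inverse image of $E$ in $\Ytilde_0$ is connected.
\label{item:connected}

\end{enumerate}
It implies that $\Ytilde_0$ is connected. Denote by $\Xtilde_0$ the
normalization of $X_0$ in the function field of $\Ytilde_0$. It has a single
point over $x_o$. Since it is normal, its germ at this point is irreducible. As
$d>1$, the finite morphism $\Xtilde_0\to X_0$ therefore has no holomorphic
section over any neighbourhood of $x_o$.

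\subsection{An example}
Suppose that $F$ is a smooth projective variety with a connected unramified
covering of finite degree $d>1$. One can take $X_0$ to be the projective cone
over $F$ with respect to an ample line bundle, $Y_0$ to be the corresponding
$\P^1$-bundle over $F$, and $\Ytilde_0$ to be the pullback of the covering of
$F$. Here $X_0$ is simply connected. So the theorem below would be false if one
insisted that $X=X_0$.

\subsection{Statement of the Global Theorem}

\begin{theorem}
\label{thm:global}
In the situation of Section~\ref{sec:setup}, there are a normal projective
variety $X$, smooth away from one point $x$, and a morphism $X\to X_0$ that
takes $x$ to $x_o$ and is \'etale at $x$, such that no subgroup of finite index
of $\pi_1(X)$ is smooth.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\section{Topological and Geometric Preliminaries}

The following standard facts will be used without comment. A resolution of a
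normal variety is surjective on fundamental groups \cite[Thm.~2.1]{adh}, and a
proper modification between manifolds induces an isomorphism. Under a dominant
morphism to a smooth variety, the image of the fundamental group has finite
index \cite[\S3.2]{hain}. A surjective holomorphic map from a projective variety
or a compact K\"ahler manifold onto a smooth projective variety is injective on
rational cohomology. For a connected CW-complex $N$, the map
$H^2(\pi_1(N),\Q)\to H^2(N,\Q)$ is injective.

\subsection{Local equations}

\begin{lemma}
\label{lem:equations}
Suppose that $W$ is a normal projective variety that is smooth away from a point
$w$, and that $D$ is a divisor with simple normal crossings that does not
contain $w$. There is a finite set $\cE$ of non-constant elements of
$\cO_{W,w}^\flat$ such that, for each component $D_i$ of $D$ and each point
$p\in D_i$, some element of $\cE$ is a local equation of $D_i$ at $p$.
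\end{lemma}

\begin{proof}
The line bundle $\cO(D_i)$ is trivial on the semi-local scheme of $\{p,w\}$. So
there is a rational function whose divisor agrees with $D_i$ near both points.
It is a unit at $w$, and it can be scaled so that its value at $w$ is not $1$.
It is a local equation of $D_i$ on a Zariski neighbourhood of $p$. Finitely many
such neighbourhoods cover $D_i$.
\end{proof}

\subsection{Maps to curves}

\begin{lemma}
\label{lem:unique}
Suppose that $N$ is a compact K\"ahler manifold and that $C$ is a
non-hyperelliptic smooth projective curve of genus $\ge 3$. If
$\alpha,\beta:N\to C$ are homotopic non-constant maps, each of which is
holomorphic or anti-holomorphic, then $\alpha=\beta$.
\end{lemma}

\begin{proof}
After conjugating $N$, we may assume that $\alpha$ is holomorphic. If $\omega$
is a non-zero holomorphic $1$-form on $C$, then $\beta^\ast\omega$ is
cohomologous to the non-zero holomorphic form $\alpha^\ast\omega$. The Hodge
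decomposition implies that $\beta$ is holomorphic and that
$\beta^\ast\omega=\alpha^\ast\omega$. The result follows, as the ratios of
holomorphic $1$-forms generate the function field of $C$.
\end{proof}

\begin{definition}
Suppose that $C$ is a smooth projective curve of genus $\ge 2$. A homomorphism
$G\to\pi_1(C)$ is {\em essential} if the induced map $H^2(C,\Q)\to H^2(G,\Q)$ is
non-zero.
\end{definition}

The image of an essential homomorphism has finite index, since subgroups of
infinite index of $\pi_1(C)$ are free. A surjective morphism from a projective
variety to $C$ induces an essential homomorphism.

\begin{lemma}
\label{lem:essential}
Suppose that $M^o$ is a dense Zariski open subset of a smooth projective variety
$M$. Every essential homomorphism $\alpha:\pi_1(M^o)\to\pi_1(C)$ factors as
$$
\pi_1(M^o)\longrightarrow\pi_1(M)\overset{g_\ast}{\longrightarrow}\pi_1(C')
\longrightarrow\pi_1(C),
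$$
where $g:M\to C'$ is a surjective morphism with connected fibers to a smooth
projective curve.
\end{lemma}

\begin{proof}
After replacing $C$ by a finite covering, we may assume that $\alpha$ is
surjective. Then $H^1(M^o,\chi\circ\alpha)\neq 0$ for all characters
$\chi:\pi_1(C)\to\C^\times$. Arapura \cite[Prop.~V.1.7]{arapura} proved that
each positive dimensional component through the identity of the set of
characters with non-vanishing $H^1$ has the form $g^\ast H^1(C',\C^\times)$,
where $g:M^o\to C'$ is a surjective morphism to a smooth curve, with connected
general fiber $F$. Apply this to a component that contains
$\alpha^\ast H^1(C,\C^\times)$. Then $\pi_1(F)$ maps trivially to $H_1(C,\Q)$.

Choose a dense Zariski open subset $C''$ of $C'$ over which $g$ is a fiber
bundle. Since $\pi_1(g^{-1}(C''))$ maps onto $\pi_1(M^o)$, the group
$\alpha(\pi_1(F))$ is a finitely generated normal subgroup of infinite index of
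$\pi_1(C)$. Such a subgroup of a surface group of genus $\ge 2$ is trivial. So
the restriction of $\alpha$ to $\pi_1(g^{-1}(C''))$ factors through
$\pi_1(C'')$. A small loop about a point of $C'-C''$ has a positive power that
lifts to the boundary of a disk in $M^o$. Since $\pi_1(C)$ is torsion free,
$\alpha$ factors through $\pi_1(C')$.

As $\alpha$ is essential and surjective, $C'$ is projective of genus $\ge 2$.
Consequently $g$ extends to $M$.
\end{proof}

\section{Hirzebruch's Surface}
\label{sec:hirzebruch}

Denote by $\Phi$ the smooth projective curve with affine equation $a^5+b^5=1$.
The function $t=a^5$ is a Galois covering $t:\Phi\to\P^1$ with group $\mu_5^2$.
The involution $\iota$ of $\Phi$ that interchanges $a$ and $b$ satisfies
$t\circ\iota=1-t$.

Let $\Omega$ be the open subset of $\C^2$ on which none of the functions
\begin{equation}
\label{eqn:five}
z_1,\quad z_2,\quad 1-z_1,\quad 1-z_2,\quad 1-z_1z_2
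\end{equation}
vanishes. The coordinates $(z_1z_2,z_2)$ identify it with the complement in
$\P^2$ of the six lines of the complete quadrangle. Extracting fifth roots of
the functions (\ref{eqn:five}) gives a connected unramified covering of $\Omega$
of degree $5^5$. Hirzebruch \cite{hirzebruch} showed that this covering is a
Zariski open subset of a smooth projective surface $Z$ whose universal covering
is the complex $2$-ball. (See also \cite{bauer-catanese}.) Set
$\Lambda=\pi_1(Z)$. Since $Z$ is compact and negatively curved, each non-trivial
element of $\Lambda$ has positive translation length and infinite cyclic
centralizer.

The fifth roots define morphisms $q_1,q_2,q_3:Z\to\Phi$ that satisfy
$$
t\circ q_1=z_1,\qquad t\circ q_2=z_2,\qquad t\circ q_3=z_1z_2.
$$
Fix a generator $\kappa$ of $H^2(\Phi,\Q)$.

\begin{definition}
A homomorphism $\rho:G\to\Lambda$ is {\em non-degenerate} if the classes
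$\rho^\ast q_1^\ast\kappa$ and $\rho^\ast q_2^\ast\kappa$ are linearly
independent in $H^2(G,\Q)$.
\end{definition}

A surjective holomorphic map to $Z$ from a projective variety or a compact
K\"ahler manifold induces a non-degenerate homomorphism, as the two classes have
square zero and non-zero product. A non-degenerate homomorphism cannot factor
through a cyclic group or through the fundamental group of a smooth projective
curve.

\begin{theorem}[Siu, Carlson--Toledo]
\label{thm:siu}
Suppose that $N$ is a compact K\"ahler manifold. If the image of
$\rho:\pi_1(N)\to\Lambda$ is not cyclic, then one of the following holds:
\begin{enumerate}
\item $\rho$ is induced by a surjective map $N\to Z$ that is holomorphic or
anti-holomorphic;
\item $\rho$ factors through $g_\ast:\pi_1(N)\to\pi_1(C)$, where $g$ is a
holomorphic map with connected fibers onto a smooth projective curve of genus
$\ge 2$.
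\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{eells-sampson}, $\rho$ is induced by a harmonic map. By \cite{siu} and
\cite[Thms.~7.1, 7.2]{carlson-toledo}, a non-constant harmonic map from $N$ to a
compact ball quotient is holomorphic, is anti-holomorphic, has a closed geodesic
as its image, or factors through a holomorphic map to a compact Riemann surface.
The third case is excluded by hypothesis. If the map is holomorphic or
anti-holomorphic but not surjective, then its image is a curve and we are in the
fourth case. In that case take the Stein factorization. The genus is at least
$2$ because abelian subgroups of $\Lambda$ are cyclic.
\end{proof}

The next result allows us to avoid harmonic maps on non-compact manifolds.

\begin{proposition}
\label{prop:boundary}
Suppose that $M$ is a smooth projective surface and that $M^o$ is the complement
of a divisor $D=\sum D_i$ with simple normal crossings. Every non-degenerate
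homomorphism $\rho:\pi_1(M^o)\to\Lambda$ factors through $\pi_1(M)$.
\end{proposition}

\begin{proof}
For $k=1,2$, the homomorphism $q_{k\ast}\circ\rho$ is essential. Let
$g_k:M\to C_k$ be the fibration given by Lemma~\ref{lem:essential} and let $F_k$
be a general fiber. The class of $F_k$ restricts on $M^o$ to a non-zero multiple
of $\rho^\ast q_k^\ast\kappa$. So the classes of $F_1$ and $F_2$ are not
proportional. It follows that $F_1\cdot F_2>0$, and hence that $(F_1+F_2)^2>0$.

Let $\gamma_i$ be a small loop about $D_i$ and let $\ell_i\ge 0$ be the
translation length of $\rho(\gamma_i)$. We have to show that the effective
$\R$-divisor $\Delta=\sum\ell_iD_i$ is zero.

Suppose that $\ell_i>0$. Remove from $D_i$ small disks about the points where it
meets the other components, and let $N_i\subset M^o$ be the normal circle bundle
over what remains. Since $\gamma_i$ is central in $\pi_1(N_i)$, the group
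$\rho(\pi_1(N_i))$ is infinite cyclic. Signed translation length along its axis
is thus a homomorphism $H_1(N_i)\to\R$. In $H_1(N_i)$ one has Mumford's relation
\cite{mumford:topology}
$$
(D_i\cdot D_i)\,\gamma_i+\sum_{j\neq i}\ \sum_{p\in D_i\cap D_j}\gamma_{j,p}=0,
$$
where $\gamma_{j,p}$ is a small loop about $D_j$ near $p$. Therefore
$$
|D_i\cdot D_i|\,\ell_i\le\sum_{j\neq i}(D_i\cdot D_j)\,\ell_j,
$$
which implies that $\Delta\cdot D_i\ge 0$. Moreover, $D_i$ lies in a fiber of
each $g_k$. Otherwise the image of $\pi_1(N_i)$ under $q_{k\ast}\circ\rho$ would
have finite index in $\pi_1(\Phi)$, whereas it is cyclic.

Thus $\Delta^2\ge 0$ and $\Delta\cdot(F_1+F_2)=0$. By the Hodge Index Theorem,
$\Delta$ is numerically trivial. Since it is effective, it is zero.
\end{proof}

\begin{corollary}
\label{cor:compact}
If $G$ is a smooth group, then there are a compact K\"ahler manifold $M$ and a
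surjection $G\to\pi_1(M)$ such that
\begin{enumerate}
\item every non-degenerate homomorphism $G\to\Lambda$ factors through
$\pi_1(M)$;
\item if $H$ has finite index in $\pi_1(M)$, then every essential homomorphism
defined on the inverse image of $H$ in $G$ factors through $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
There is nothing to prove when $G$ is the fundamental group of a compact
K\"ahler manifold. Suppose that $G=\pi_1(M^o)$, where $M^o$ is a smooth variety.
By Chow's Lemma and resolution of singularities, we may take $M^o$ to be
quasi-projective. After multiplying it by $\P^2$ and taking a generic linear
section \cite[p.~150]{smt}, we may take it to be a surface. Let $M$ be a smooth
projective completion whose boundary has simple normal crossings. The first
assertion is Proposition~\ref{prop:boundary}. The second is
Lemma~\ref{lem:essential}, applied to the covering of $M$ determined by $H$.
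\end{proof}

\section{Systems of Equations}
\label{sec:systems}

In this section $A$ is the local ring of a variety at a closed point. We reduce
polynomial equations in $A$ to equations of the two forms $u+v=1$ and $uv=w$.
Reductions of this kind go back to von Staudt and underlie Mn\"ev's universality
theorem \cite{mnev}. Here we also need the two factors of each product to remain
independent under specialization.

\subsection{Encoding rings}

A {\em pair} is an element $(f,g)$ of $A^2$ with $f,g,fg\in A^\flat$. Its {\em
variables} are
$$
f,\quad g,\quad fg,\quad 1-f,\quad 1-g,\quad 1-fg.
$$
A {\em system} is a finite set $\cT$ of pairs. It is {\em connected} if any two
of its pairs are joined by a chain in $\cT$ in which consecutive pairs have a
common variable. A {\em solution} of $\cT$ in a field $\Bbbk$ is a function
$u\mapsto u'$ from the set of variables of $\cT$ to $\Bbbk-\{0,1\}$ such that
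$$
(1-u)'=1-u' \text{ for all variables } u,\qquad
(fg)'=f'g' \text{ for all } (f,g)\in\cT.
$$

\begin{lemma}
\label{lem:presentation}
As a commutative ring, $A$ is presented by generators $[u]$, where
$u\in A^\times$, and relations
$$
[1]=1,\qquad [uv]=[u][v],\qquad [u]+[1-u]=1 \text{ when } u\in A^\flat.
$$
\end{lemma}

\begin{proof}
The relations imply that $[u]+[v]=[u+v]$ whenever $u$, $v$ and $u+v$ are units.
In particular, $[2]=2$ and $[-1]=-1$. So each element of the ring with this
presentation is a sum $[u_1]+\dots+[u_n]$. Suppose that $u_1+\dots+u_n=0$ in
$A$. Choose an integer $k$ such that $k+u_1+\dots+u_j$ is a unit for
$0\le j\le n$. Then $[k]+[u_1]+\dots+[u_n]=[k]$. So the natural map to $A$ is
injective. It is surjective because every element of $A$ is a sum of two units.
\end{proof}

Fix $\xi,\eta\in A^\times$. A {\em test} for a system $\cT$ is a ring
homomorphism $h:B^+\to\cM(N)$ such that $dh(\xi)\wedge dh(\eta)\neq 0$. Here $N$
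is a complex manifold and $B^+$ is a subring of $A$ that contains $\xi$, $\eta$,
the variables of $\cT$, and the inverses of all of these.

\begin{proposition}
\label{prop:encoding}
Suppose that $B$ is a finitely generated subring of $A$ and that $P$ is a finite
subset of $B\cap A^\flat$. There is a system $\cT$, whose variables include the
elements of $P$, such that for each test $h$ there is a connected subsystem
$\cT_h$ with the following properties:
\begin{enumerate}
\item $dh(f)\wedge dh(g)\neq 0$ for all $(f,g)\in\cT_h$;
\item each element of $P_h:=\{u\in P: h(u)\text{ is not constant}\}$ is a
variable of $\cT_h$;
\item for each solution of $\cT_h$ in a field $\Bbbk$, there is a ring
homomorphism $B\to\Bbbk$ that takes $u$ to $u'$ for all $u\in P_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a function $\chi$ from a subset of $A^\times$ to $\Bbbk^\times$ {\em
multiplicative} if $\chi(uv)=\chi(u)\chi(v)$ whenever all three terms are
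defined. Since $B$ is a finitely presented ring, Lemma~\ref{lem:presentation}
provides a finite subset $Q_0$ of $A^\times$, containing $P$ and $1$, with the
following property. If $\chi:Q_0\to\Bbbk^\times$ is multiplicative and
\begin{equation}
\label{eqn:additive}
\chi(1-u)=1-\chi(u)
\end{equation}
whenever $u$ and $1-u$ are in $Q_0$, then there is a ring homomorphism
$B\to\Bbbk$ that agrees with $\chi$ on $P$.

Choose an integer multiple $r$ of $\xi$ such that $ur\in A^\flat$ for all
$u\in Q_0$. For $u\in Q_0\cap A^\flat$, set $w_u=(1-ur)/(1-r)$. Then
\begin{equation}
\label{eqn:identities}
\begin{gathered}
w_u(1-r)=1-ur,\qquad (1-w_u)(1-r)=(-1)\,r\,(1-u),\\
(1-r^{-1})\,r=(-1)(1-r).
\end{gathered}
\end{equation}
In particular, $w_u\in A^\flat$. Let $Q_1$ consist of the elements of $Q_0$, the
element $-1$, and the elements $v$ and $1-v$, where $v$ is one of $r$, $r^{-1}$,
$ur$, $w_u$. Let $Q$ be the set of products of at most three elements of $Q_1$.

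For each integer $n$ with $1\le n\le 2|Q|^2+1$, choose an integer $k_n$ such
that $\xi_n=k_n\xi^n$ and $\eta_n=k_n\eta^n$ satisfy
$$
u\xi_n,\ v\eta_n,\ uv\xi_n\eta_n\in A^\flat\quad\text{for all } u,v\in Q.
$$
All but finitely many integers will do. Let $\cT$ consist, for all these $n$, of
the pairs
$$
(u\xi_n,v\eta_n) \text{ with } u,v\in Q,\qquad
(u,\xi_n) \text{ and } (u,\eta_n) \text{ with } u\in Q\cap A^\flat.
$$

Suppose that $h$ is a test. For fixed $u,v\in Q$, the meromorphic $2$-form
$$
d\log h(u\xi_n)\wedge d\log h(v\eta_n)
$$
is a quadratic polynomial in $n$ with non-zero leading coefficient
$d\log h(\xi)\wedge d\log h(\eta)$. So it vanishes for at most two values of
$n$. Fix an $n$ for which none of these $|Q|^2$ forms vanishes. Let $\cT_h$
consist of those pairs of $\cT$ with this value of $n$ that satisfy (1). It
contains all $(u\xi_n,v\eta_n)$. If $u\in Q\cap A^\flat$ and $h(u)$ is not
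constant, then it contains at least one of $(u,\xi_n)$ and $(u,\eta_n)$. It is
therefore connected and satisfies (2).

Given a solution of $\cT_h$, define $\chi:Q\to\Bbbk^\times$ by
$\chi(u)=(u\xi_n)'/\xi_n'$. The pairs $(u\xi_n,\eta_n)$ and $(\xi_n,u\eta_n)$
have the same product, so that $\chi(u)=(u\eta_n)'/\eta_n'$. If $u,v,uv\in Q$,
then $(u\xi_n,v\eta_n)$ and $(uv\xi_n,\eta_n)$ have the same product, so that
$\chi$ is multiplicative. If $u\in Q\cap A^\flat$ and $h(u)$ is not constant,
then the pair $(u,\xi_n)$ or $(u,\eta_n)$ shows that $\chi(u)=u'$. Consequently
(\ref{eqn:additive}) holds whenever $u,1-u\in Q$ and $h(u)$ is not constant.

It remains to check (\ref{eqn:additive}) when $u,1-u\in Q_0$ and $h(u)$ is
constant. This constant is not $0$ or $1$. So $h$ takes $r$, $r^{-1}$, $ur$ and
$w_u$ to non-constant functions, and (\ref{eqn:additive}) holds for these four
elements. The third identity in (\ref{eqn:identities}) now gives $\chi(-1)=-1$.
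The first two give
$$
\big(1-\chi(r)\big)-\big(1-\chi(u)\chi(r)\big)=-\chi(r)\chi(1-u),
$$
which is (\ref{eqn:additive}).
\end{proof}

\subsection{Realizations}

From now on we solve only systems in which each pair has six distinct variables.
The systems $\cT_h$ have this property. For a pair $\tau=(f,g)$ and a variable
$u$ of $\tau$, define $q_{\tau,u}:Z\to\Phi$ to be
$$
q_1,\quad q_2,\quad q_3,\quad \iota q_1,\quad \iota q_2,\quad \iota q_3
$$
according as $u$ is $f$, $g$, $fg$, $1-f$, $1-g$, $1-fg$. Suppose that $N$ is a
compact K\"ahler manifold or a normal projective variety.

\begin{definition}
A {\em realization} of $\cT$ on $N$ is a family of surjective holomorphic maps
$\psi_\tau:N\to Z$, indexed by $\tau\in\cT$, such that the meromorphic function
$u':=t\circ q_{\tau,u}\circ\psi_\tau$ depends only on the variable $u$ and not
on $\tau$.
\end{definition}

A realization determines a solution of $\cT$ in $\cM(N)$. Each $u'$ is a fifth
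power in $\cM(N)$, and $df'\wedge dg'\neq 0$ for all $(f,g)\in\cT$.

\begin{lemma}
\label{lem:realize}
A solution of $\cT$ in $\cM(N)$ with these two properties comes from a
realization, provided that all $u'$ are units at each singular point of $N$.
\end{lemma}

\begin{proof}
For $\tau=(f,g)$, the embedding of $\C(z_1,z_2)$ in $\cM(N)$ that takes
$(z_1,z_2)$ to $(f',g')$ extends to $\C(Z)$, because the functions
(\ref{eqn:five}) become fifth powers. This gives a dominant meromorphic map
$\psi_\tau$ from $N$ to $Z$. It is holomorphic at the smooth points of $N$, as
$Z$ contains no rational curves. Near a singular point, $(f',g')$ is a morphism
to $\Omega$. Since $N$ is normal and $Z$ is finite over $\Omega$, the map
$\psi_\tau$ is a morphism there as well.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Suppose that $(\psi_\tau)$ is a realization of a connected system $\cT$ on $N$,
that $N_1$ is a compact K\"ahler manifold, and that $G$ is a group equipped with
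surjections onto $\pi_1(N)$ and $\pi_1(N_1)$. Suppose that, for each
$\tau\in\cT$, there is a surjective holomorphic or anti-holomorphic map
$\phi_\tau:N_1\to Z$ that induces the same homomorphism $G\to\Lambda$ as
$\psi_\tau$, up to conjugacy. Then $(\phi_\tau)$ is a realization of $\cT$ on
$N_1$ or on its complex conjugate.
\end{lemma}

\begin{proof}
Suppose that $u$ is a variable of both $\tau$ and $\upsilon$. The maps
$q_{\tau,u}\psi_\tau$ and $q_{\upsilon,u}\psi_\upsilon$ lift the same
non-constant function along the Galois covering $t$. So
$q_{\tau,u}\psi_\tau=\sigma q_{\upsilon,u}\psi_\upsilon$ for some
$\sigma\in\mu_5^2$. It follows that $q_{\tau,u}\phi_\tau$ and
$\sigma q_{\upsilon,u}\phi_\upsilon$ induce conjugate homomorphisms on $G$, and
hence on $\pi_1(N_1)$. Since $\Phi$ is aspherical, they are homotopic. By
Lemma~\ref{lem:unique} they are equal. Thus $t\circ q_{\tau,u}\circ\phi_\tau$
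depends only on $u$, and $\phi_\tau$ is holomorphic if and only if
$\phi_\upsilon$ is. The result follows as $\cT$ is connected.
\end{proof}

\section{Prescribed Singularities}
\label{sec:prescribed}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:global}, it suffices to construct data as in
Section~\ref{sec:setup} with $(X_0,x_o)\cong(V,v)$. We use a variant of
Kawamata's covering trick \cite{kawamata}.

Isolated singularities are algebraic \cite[Thm.~3.8]{artin}. So we may assume
that $V$ is an affine variety whose only singular point is $v$. Choose a
projective resolution that is an isomorphism away from $v$, and denote its fiber
over $v$ by $E$. By hypothesis, $E$ has a connected unramified Galois covering
of finite degree $d>1$. A proper scheme over a henselian local ring has the same
finite \'etale coverings as its closed fiber \cite[Thm.~3.1]{artin}. So, after
$V$ is replaced by an \'etale neighbourhood of $v$, the covering extends to an
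unramified Galois covering of the resolution of $V$.

Choose a projective completion $W$ of $V$, smooth away from $v$, for which
$D=W-V$ has simple normal crossings. Let $W'\to W$ be the given resolution of
$v$. We have a Galois covering of $W'-D$ of degree $d$. Choose $\cE$ as in
Lemma~\ref{lem:equations}, and normalize $W$ in the field obtained by adjoining
$d$th roots of all elements of $\cE$. The result is \'etale over a neighbourhood
of $v$. Choose a point $x_o$ over $v$ and resolve all other singularities to
obtain $X_0$. Let $Y_0\to X_0$ be the resolution of $x_o$ induced by $W'\to W$.
After further blowing up away from $x_o$, we may assume that $Y_0\to W'$ is a
morphism.

Consider a small loop in $Y_0$ about a component of the inverse image of $D$.
Its image in $W'-D$ is a product of powers of commuting loops about the
components of $D$ through some point. The exponents are the orders of vanishing
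of elements of $\cE$, and so are divisible by $d$. The pullback of the covering
therefore extends to an unramified covering $\Ytilde_0$ of $Y_0$. Its
restriction to the fiber $E$ over $x_o$ is connected, as required. \qed

\subsection{Proof of Corollary~\ref{cor:rational}}

Suppose that $H$ is an ample divisor on a smooth projective surface $F$. The
spectrum $V$ of $\bigoplus_{m\ge 0}H^0(F,mH)$ is a normal threefold that is
smooth away from its vertex $v$. It has a resolution with exceptional divisor
$F$, so that $\pi_1^\res(V,v)=\pi_1(F)$. The singularity is rational when
$H^i(F,mH)=0$ for all $i>0$ and $m\ge 0$, and it is log canonical when $K_F$ is
torsion \cite[\S3.1]{kollar:sing}.

For $X_1$, take $F$ to be an Enriques surface and $H$ to be any ample divisor.
For $X_2$, take $F$ to be a fake projective plane \cite{mumford:fake} and $H$ to
be $2K_F$. In both cases $p_g=q=0$ and $H-K_F$ is ample. So the singularity is
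rational by Kodaira vanishing. In the first case $2K_F=0$ and
$\pi_1(F)\cong\Z/2\Z$. In the second, $\pi_1(F)$ is a lattice in
$\mathrm{PU}(2,1)$, and so is infinite and residually finite. The link of $v$ is
then a circle bundle with non-zero rational Euler class over a surface with the
rational cohomology ring of $\P^2$, and is thus a rational homology sphere. Now
apply Theorem~\ref{thm:main}. \qed

\subsection{Surfaces}

\begin{corollary}
\label{cor:surfaces}
For a normal surface singularity $(V,v)$, the following are equivalent:
\begin{enumerate}
\item every projective surface, all of whose singularities are isomorphic to
$(V,v)$, has a smooth fundamental group;
\item the link of $(V,v)$ is a rational homology sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a resolution whose exceptional divisor $E$ has simple normal crossings.
The link is a rational homology sphere exactly when $E$ is a tree of rational
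curves. In this case $\pi_1(E)$ is trivial, and (1) follows from van Kampen's
Theorem. In all other cases $\pi_1(E)$ maps onto $\Z$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of the Global Theorem}
\label{sec:proof}

Denote the function fields of $X_0$ and $\Xtilde_0$ by $K$ and $L$. Let $R$ be
the local ring of $X_0$ at $x_o$. Its integral closure $\Rtilde$ in $L$ is the
local ring of $\Xtilde_0$ at the unique point over $x_o$. Choose algebraically
independent $\xi,\eta\in R$ that take the value $2$ at $x_o$. Then $(\xi,\eta)$
is a pair. All tests will be taken with respect to $\xi$ and $\eta$.

\subsection{Construction of $X$}
\label{sec:construction}

We first choose a system $\cT$ that encodes the extension $L/K$. Let
$\theta\in\Rtilde$ be a primitive element. The coefficients of its minimal
polynomial lie in $R$. By adding and subtracting a suitable integer multiple of
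$\xi$, we can write this polynomial as
\begin{equation}
\label{eqn:minimal}
T^d+\sum_{i=0}^{d-1}(b_i-c_i)T^i,
\end{equation}
where the $b_i$ and $c_i$ are non-constant elements of $R^\flat$. Let $\cT$ be
the system in $\Rtilde$ that Proposition~\ref{prop:encoding} associates to the
subring generated by $\theta$ and all $b_i,c_i$, and to the subset consisting of
all $b_i,c_i$.

Next we control the divisors of the variables of $\cT$. Blowing up $X_0$ away
from $x_o$ does not affect the hypotheses, nor the rings $R$ and $\Rtilde$. So
we may assume that there is a divisor $D$ in $X_0$ with simple normal crossings,
not containing $x_o$, such that all variables of $\cT$ are units on the inverse
image of $X_0-D$. Choose $\cE$ as in Lemma~\ref{lem:equations}. Let $U$ be an
affine neighbourhood of $x_o$ in $X_0-D$ on which $\xi$, $\eta$, the $b_i$, the
$c_i$ and the elements of $\cE$ are units. Let $\Utilde$ be its inverse image in
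$\Xtilde_0$. Then:
\begin{enumerate}

\item[(a)] $Y_0$ is projective and contains $U-\{x_o\}$ as an open subset;

\item[(b)] $\Ytilde_0\to Y_0$ is finite and \'etale of degree $d$, and agrees
with $\Utilde\to U$ over $U-\{x_o\}$;

\item[(c)] each variable of $\cT$ is a unit on $\Utilde$ and is, Zariski locally
on $\Ytilde_0$, the product of a unit and a Laurent monomial in the elements of
$\cE$.

\end{enumerate}
The last assertion holds because the inverse image in $\Ytilde_0$ of a component
of $D$ is smooth, and is locally defined by an element of $\cE$.

These objects are of finite presentation. So they have flat models over a
finitely generated subring $B_0$ of $\C$, in which $x_o$ is a section and for
which (a), (b) and (c) hold. The three statements then remain true after base
change along every ring homomorphism $B_0\to\C$. Denote the coordinate rings of
the models of $U$ and $\Utilde$ by $B\subset R$ and $\Btilde\subset\Rtilde$.
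They are finitely generated rings. We may assume that $\xi$, $\eta$, the $b_i$,
the $c_i$ and the elements of $\cE$ are units of $B$, and that the variables of
$\cT$ are units of $\Btilde$.

We now choose a system $\cS$ that encodes $B$. Fix a finite set of non-zero
generators of $B_0$. For each of these generators $\lambda$, choose an integer
$k_\lambda$ such that $k_\lambda\lambda\xi$ and $k_\lambda\lambda\eta$ lie in
$R^\flat$. Set
$$
P=\{\xi,\eta\}\cup\{b_i,c_i\}_i\cup\cE\cup
\{k_\lambda\lambda\xi,\ k_\lambda\lambda\eta\}_\lambda.
$$
Apply Proposition~\ref{prop:encoding} to $R$, $B$ and $P$, and take the
subsystem associated to the test $R\hookrightarrow K=\cM(Y_0)$. Let $\cS$ be
obtained from it by adjoining the pair $(\xi,\eta)$. The system $\cS$ is
connected, the two members of each of its pairs are algebraically independent,
and all elements of $P$ are among its variables. Each solution of $\cS$ in a
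field determines a homomorphism from $B$ to that field which agrees with the
solution on $P$.

Finally, normalize $X_0$ in the field obtained from $K$ by adjoining fifth roots
of all variables of $\cS$. These variables are units of $R$, so that the result
is \'etale over a neighbourhood of $x_o$. Choose a point $x$ over $x_o$, and let
$X$ be the projective variety obtained by resolving all singularities other than
$x$. By Lemma~\ref{lem:realize}, the tautological solution $u\mapsto u$ of $\cS$
comes from a realization on $X$.

\subsection{Passing to a smooth model}

Suppose, for a contradiction, that $G$ is a smooth subgroup of finite index of
$\pi_1(X)$. Let $X'\to X$ be the unramified covering with fundamental group $G$.
Denote the pullback to $X'$ of the realization of $\cS$ by $(\psi_\tau)$. Let
$G\to\pi_1(M)$ be as in Corollary~\ref{cor:compact}. The conclusions of that
corollary are unaffected when $M$ is conjugated or blown up.

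Each $\psi_{\tau\ast}:G\to\Lambda$ is non-degenerate, and so factors through a
homomorphism $\pi_1(M)\to\Lambda$, which is non-degenerate too. By
Theorem~\ref{thm:siu}, this homomorphism is induced by a surjective holomorphic
or anti-holomorphic map $\phi_\tau:M\to Z$. By Lemma~\ref{lem:transfer}, after
conjugating $M$ if necessary, $(\phi_\tau)$ is a realization of $\cS$ on $M$. We
obtain a ring homomorphism
$$
h:B\to\cM(M)
$$
that agrees on $P$ with the corresponding solution. In particular,
$dh(\xi)\wedge dh(\eta)\neq 0$, and $h(u)$ is a non-constant fifth power for
each $u\in P$.

For each $u\in P$, choose a pair $\tau\in\cS$ that has $u$ as a variable, and
set
$$
\alpha_u=q_{\tau,u}\circ\psi_\tau:X'\to\Phi,\qquad
\alpha_u^M=q_{\tau,u}\circ\phi_\tau:M\to\Phi.
$$
These maps lift $u$ and $h(u)$ along $t$, and they induce conjugate
homomorphisms on $G$.

\begin{lemma}
\label{lem:constants}
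The homomorphism $h$ takes $B_0$ into $\C$.
\end{lemma}

\begin{proof}
Let $\lambda$ be one of the chosen generators of $B_0$ and set
$u=k_\lambda\lambda\xi$. Since $u$ is a constant multiple of $\xi$, the image of
$(\alpha_u,\alpha_\xi):X'\to\Phi\times\Phi$ is a curve. Its normalization $C$
has genus $\ge 2$, and $X'$ maps onto $C$. The homomorphism $G\to\pi_1(C)$ is
essential, and so factors through $\pi_1(M)$. Since $C$ and $\Phi\times\Phi$ are
aspherical, the map $(\alpha_u^M,\alpha_\xi^M):M\to\Phi\times\Phi$ factors
through $C$ up to homotopy. It therefore kills $H^4(\Phi\times\Phi,\Q)$, and
cannot be surjective. Thus $dh(u)\wedge dh(\xi)=0$.

As $h(u)=k_\lambda h(\lambda)h(\xi)$, it follows that
$dh(\lambda)\wedge dh(\xi)=0$. In the same way $dh(\lambda)\wedge dh(\eta)=0$.
Since $dh(\xi)\wedge dh(\eta)\neq 0$, we have $dh(\lambda)=0$.
\end{proof}

The next lemma is the step that fails when $M$ is allowed to be a normal
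variety.

\begin{lemma}
\label{lem:covering}
After $M$ is blown up, there are a connected finite unramified covering
$M_1\to M$ and an extension $h:\Btilde\to\cM(M_1)$ of $h$ that takes each
variable of $\cT$ to a fifth power.
\end{lemma}

\begin{proof}
Indicate base change of the models along $h:B_0\to\C$ by a superscript $h$. The
homomorphism $h$ defines a meromorphic map from $M$ to $U^h$. It is not
constant, so that it takes a general point of $M$ to $U^h-\{x_o\}$. By (a), it
becomes a holomorphic map $M\to Y_0^h$ once $M$ has been blown up. Let $M_0$ be
a connected component of the pullback of $\Ytilde_0^h$. By (b), this is a finite
unramified covering of $M$, and $h$ extends to a homomorphism
$\Btilde\to\cM(M_0)$.

Suppose that $u$ is a variable of $\cT$. By (c), the function $h(u)$ is, locally
on $M_0$, the product of a nowhere vanishing holomorphic function and a Laurent
monomial in the functions $h(e)$, where $e\in\cE$. These are fifth powers, as
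$\cE\subset P$. So $h(u)$ has a meromorphic fifth root near every point of
$M_0$. The germs of these roots form a finite unramified covering of $M_0$. Take
$M_1$ to be a connected component of the fiber product of these coverings, one
for each variable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

The homomorphism $h:\Btilde\to\cM(M_1)$ is a test for $\cT$. Let $\cT_h$ be the
connected subsystem given by Proposition~\ref{prop:encoding}. Since the $h(b_i)$
and $h(c_i)$ are not constant, all $b_i$ and $c_i$ are variables of $\cT_h$. By
Lemmas~\ref{lem:realize} and \ref{lem:covering}, the solution $u\mapsto h(u)$ of
$\cT_h$ comes from a realization $(\omega_\tau)$ on $M_1$.

Let $G_1$ be the inverse image of $\pi_1(M_1)$ in $G$, let $X''\to X'$ be the
corresponding finite unramified covering, and let $Y''\to X''$ be a projective
resolution. There are surjections
$$
\pi_1(Y'')\to\pi_1(X'')=G_1\to\pi_1(M_1).
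$$
For $\tau\in\cT_h$, denote their composite with $\omega_{\tau\ast}$ by
$\rho_\tau:\pi_1(Y'')\to\Lambda$.

\begin{lemma}
Each $\rho_\tau$ is induced by a surjective map $\zeta_\tau:Y''\to Z$ that is
holomorphic or anti-holomorphic.
\end{lemma}

\begin{proof}
Since $\omega_{\tau\ast}$ is non-degenerate, the image of $\rho_\tau$ is not
cyclic. Since $\Lambda$ is torsion free, the image is infinite. We have to
exclude the second alternative of Theorem~\ref{thm:siu}. Suppose that
$\rho_\tau$ factors through $g_\ast$, where $g:Y''\to C$ is a fibration over a
curve of genus $\ge 2$.

If an irreducible component $F$ of a fiber of $Y''\to X''$ dominated $C$, then
$\rho_\tau(\pi_1(F))$ would have finite index in the image of $\rho_\tau$. But
it is trivial, because $\rho_\tau$ factors through $\pi_1(X'')$. So $g$ is
constant on the fibers of $Y''\to X''$, which are connected, and it descends to
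a surjective morphism $X''\to C$.

The induced homomorphism $G_1\to\pi_1(C)$ is essential. By
Corollary~\ref{cor:compact}(2), it factors through $\pi_1(M_1)$. It follows that
$\omega_{\tau\ast}$ factors through $\pi_1(C)$, which contradicts its
non-degeneracy.
\end{proof}

By Lemma~\ref{lem:transfer}, $(\zeta_\tau)$ is a realization of $\cT_h$ on $Y''$
or on its conjugate. Suppose that $u$ is one of the $b_i$ or $c_i$, and choose
$\tau\in\cT_h$ that has $u$ as a variable. The map
$q_{\tau,u}\circ\omega_\tau$ and the pullback of $\alpha_u^M$ to $M_1$ both lift
$h(u)$ along $t$. So they differ by an element $\sigma$ of $\mu_5^2$.
Consequently, the maps $q_{\tau,u}\circ\zeta_\tau$ and $\sigma\circ\alpha_u$
from $Y''$ to $\Phi$ induce conjugate homomorphisms on $\pi_1(Y'')$. They are
therefore homotopic, and so equal by Lemma~\ref{lem:unique}.

This has two consequences. The realization $(\zeta_\tau)$ is holomorphic on
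$Y''$ itself, and the associated solution of $\cT_h$ in $\C(Y'')=\C(X'')$ takes
each $b_i$ to $b_i$ and each $c_i$ to $c_i$.
Proposition~\ref{prop:encoding}(3) now gives a homomorphism from the ring
generated by $\theta$ and the $b_i,c_i$ to $\C(X'')$ that fixes all $b_i$ and
$c_i$. The image of $\theta$ is a root of (\ref{eqn:minimal}). So $L$ embeds in
$\C(X'')$ over $K$.

Since $X''$ is normal, the morphism $X''\to X_0$ factors through $\Xtilde_0$.
But $X''\to X_0$ is a local isomorphism at each point that lies over $x$. So
$\Xtilde_0\to X_0$ has a holomorphic section over a neighbourhood of $x_o$. We
saw in Section~\ref{sec:setup} that this is impossible. The proof of
Theorem~\ref{thm:global} is complete. \qed

\section{Discussion}
\label{sec:discussion}

The group $\pi_1^\res$ was studied by Koll\'ar \cite{kollar:shaf}. Takayama
\cite{takayama} proved that it is trivial for log terminal singularities, so
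that ``log canonical'' cannot be replaced by ``log terminal'' in
Corollary~\ref{cor:rational}. Rational surface singularities satisfy the
equivalent conditions of Corollary~\ref{cor:surfaces}, so that the dimension in
Corollary~\ref{cor:rational} cannot be lowered either.

It was already known that resolving a rational singularity can change the
fundamental group. The projective cone over an Enriques surface is an example,
and Kapovich and Koll\'ar \cite{kapovich-kollar} showed that $\pi_1^\res$ of a
rational singularity can be any finitely presented group whose rational homology
vanishes in degrees $1$ and $2$. Such examples compare a variety with its own
resolutions. They do not prevent some other smooth variety from having the same
fundamental group, and for the cone $\P^1$ does. The restrictions in \cite{adh}
cannot rule this out, since they hold for all normal varieties. For the
threefold $X_2$, moreover, every finite unramified covering satisfies rational
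Poincar\'e duality and has pure Hodge structures on its cohomology.

Mn\"ev universality has been applied to related questions before. Kapovich and
Millson \cite{kapovich-millson} used it to find Artin groups that are not
fundamental groups of smooth varieties, by prescribing singularities of their
representation varieties. Vakil \cite{vakil} combined it with abelian coverings
to prescribe singularities of moduli spaces. In the present paper the encoded
equations are those of the variety itself, and they are enforced by the rigidity
of maps to Hirzebruch's surface.

Two questions are not addressed by our argument. In dimension $\ge 3$ there are
isolated singularities for which $\pi_1^\res$ is non-trivial but has no
non-trivial finite quotient \cite{kapovich-kollar}. We do not know whether the
conclusion of Theorem~\ref{thm:main} holds for them. Also, the proof uses
homomorphisms to the discrete group $\Lambda$. It does not show that the
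profinite completion of $\pi_1(X)$ differs from that of every smooth group.

\end{document}
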